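\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\Atech}{\mathrm{A}}
\newcommand{\FH}{F_{\HH}}
\newcommand{\FA}{F_{\Atech}}

\title{Undoing the Reverse Big Push:\\Optimal Reorganization and Unique Implementation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When payrolls sustain local demand, automation can be self-fulfilling. \citet{banerjee2026reverse} show that the efficient response is to rebuild teams, automate, or stand still, and that a self-financing transfer supports this response as one of possibly many equilibria. With resident owners, their solution requires a curvature condition. We solve the planner's problem for every ownership share and wage curve, remove the curvature condition, and find exactly when the three policies suffice. We then dispense with the coordination of expectations. A balanced transfer tailored to the inherited workforce makes the optimal path the only equilibrium. Under the hypotheses of the original implementation result, it can make the optimal choices strictly dominant while keeping automated firms viable. In general, we give a necessary and sufficient condition for viable unique implementation, which no continuous history-dependent transfer can relax. Finally, under the model's baseline conditions, we compute the lowest worst-case welfare loss among continuous schedules that must serve every inherited workforce. It is positive exactly when automation and recovery tie, at some share, strictly above standing still.
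\end{abstract}

\noindent\textbf{Keywords:} generative AI, automation, strategic complementarity, unique implementation, budget balance.

\section{Introduction}

A region that has lost part of its specialized workforce to automation has two decisions to make. It must decide whether the lost teams are worth rebuilding. If they are, it must persuade firms to rebuild, although each firm's return depends on whether the others will. A transfer that makes recovery profitable for an optimist does not settle the second problem. A firm that expects its neighbors to automate may still do the same, and its expectation is then confirmed.

\citet{banerjee2026reverse}, henceforth BW, study both decisions in a model where wages are spent locally and fees for model usage leave the region. Their Proposition~7 shows that a planner chooses among three policies: full recovery, full automation, and inaction. Their Proposition~8 supports the chosen policy with a Pigouvian transfer among firms. These results leave three gaps. The planner's solution extends to resident ownership only under a condition on the curvature of surplus. The transfer can leave inefficient equilibria in place, so the regulator must also coordinate expectations. And it is assumed, rather than shown, that automated firms can afford their assessment.

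We first solve the planner's problem with no restriction on ownership and no convexity. The planner picks a target workforce and approaches it as fast as reorganization allows (Proposition~\ref{prop:planner}). The three policies suffice at all discount rates, revision rates, and switching costs if and only if marginal surplus, divided by the local multiplier, is nondecreasing (Proposition~\ref{prop:regions}). BW's baseline conditions imply this property at every ownership share, so their additional curvature condition can be dropped.

We next determine exactly which continuous transfer schedules have a unique equilibrium (Proposition~\ref{prop:unique}). The test covers all equilibria, including those in which firms wait, adjust partially, or reverse direction. It yields a balanced transfer under which the optimal path is the only equilibrium (Proposition~\ref{prop:implement}). It also yields a necessary and sufficient condition for doing so without making automated firms unprofitable (Proposition~\ref{prop:viable}). With outside owners, BW's own viability assumption implies this condition. Under the hypotheses of their Proposition~8, the conclusion can therefore be strengthened from one equilibrium among several to implementation in strictly dominant choices (Corollary~\ref{cor:BW}).

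Our transfer is chosen after the regulator observes the inherited workforce. One might hope for a single schedule, depending only on the current workforce, that works from every starting point. Proposition~\ref{prop:fixed} shows that no continuous schedule does so unless the same policy is optimal everywhere. It also gives the exact infimum of the worst-case loss, which can be strictly positive.

\subsection{Related literature}

The closest paper is BW, whose model and balanced transfer we adopt. Their demand channel comes from \citet{murphy1989industrialization} and is related to the automation externality of \citet{falk2026layoff}. The planner's problem belongs to the theory of most rapid approach paths \citep{spence1975most,sethi1977nearest}, and its indifference threshold is of the kind found by \citet{skiba1978optimal}. Proposition~\ref{prop:planner} carries that theory over to two-way switching with state-dependent costs, and we prove it directly.

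That policy can eliminate bad equilibria is well known. Insuring adopters against the choices of others goes back to \citet{dybvig1983adoption} and underlies the insulating tariffs of \citet{weyl2010price}. Our transfer uses the same idea. In dynamic models, \citet{sturm2023fix} prevents coordination failure with a ``super-Pigouvian'' subsidy. \citet{alvarez2026technology} characterize when time-invariant corrective subsidies implement the first best uniquely in an adoption model, and otherwise restore uniqueness with a temporary, costless supplement. BW also study temporary support, for myopic firms and for eliminating the monotone automation path. Our contribution is the exact reach of balanced transfers in BW's economy: which schedules are unique, when uniqueness is affordable, and how much is lost by ignoring the starting point.

The equilibrium analysis builds on \citet{krugman1991history} and \citet{matsuyama1991increasing}. The monotone quantity in Lemma~\ref{lem:floor} is a weighted version, with switching costs, of the Hamiltonian of \citet{hofbauer1999perfect}. The existence argument in Lemma~\ref{lem:confine} follows the fixed-point approach of \citet{oyama2002pdominance}.

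Section~\ref{sec:model} states the model, Section~\ref{sec:planner} solves the planner's problem, and Section~\ref{sec:policy} studies implementation. All proofs are in the e-companion.

\section{Firms, local demand, and reorganization}
\label{sec:model}

\subsection{Local demand}

We record the parts of BW's model that the analysis uses. There is a unit mass of firms. A firm in mode $\HH$ (augmentation) employs $\ell$ workers and keeps a share $b_{\HH}$ of its sales after paying for model usage. A firm in mode $\Atech$ (automation) employs $(1-d)\ell$ workers, $d\in(0,1]$, and keeps a share $b_{\Atech}$. Here $0<b_{\Atech}<b_{\HH}<1$, and $\kappa=b_{\HH}-b_{\Atech}$. The wage curve $w(L)$ is nonnegative, nondecreasing, and continuously differentiable, and $C(L)=\int_0^Lw$. Residents own a share $\theta\in[0,1]$ of firms and spend a share $\mu\in(0,1)$ of income locally. Outside clients spend $\overline M>0$.

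When a share $x$ of firms augments, let
\[
L(x)=\ell(1-d+dx),\qquad W(x)=w(L(x))L(x),\qquad b(x)=b_{\Atech}+\kappa x,\qquad a_0(x)=1-\mu\theta b(x).
\]
The local multiplier is $1/a_0$. Market size, the gain from augmentation, average operating profit, and joint surplus are
\begin{equation}
M=\frac{\overline M+\mu(1-\theta)W}{a_0},\qquad G=\kappa M-d\ell w,\qquad \Pi=bM-W,\qquad S=bM-C(L).
\label{eq:static}
\end{equation}
BW's welfare analysis assumes that $G'>0$ and that $W$ is convex. We call these the \emph{baseline conditions} and impose them only where stated. The \emph{coordination case} is $G(0)<0<G(1)$.

\subsection{Reorganization}

Firms receive revision opportunities at rate $\rho>0$, and everyone discounts at rate $r>0$. Write $k=r/\rho$. Rebuilding a team costs $\FH\geq0$ and automating costs $\FA\geq0$. A \emph{plan} is a measurable path $u=(u_{\HH},u_{\Atech})\in[0,1]^2$ of the probabilities with which revising firms switch into each mode. The share and reorganization expenditure satisfy
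\begin{equation}
\dot x=\rho[(1-x)u_{\HH}-xu_{\Atech}],\qquad
\mathcal K=\rho[(1-x)u_{\HH}\FH+xu_{\Atech}\FA].
\label{eq:motion}
\end{equation}
Expenditure reduces residents' dividends, so market size falls to $M_u=M-\mu\theta\mathcal K/a_0$ and the gain falls to $G_u=\kappa M_u-d\ell w$. The value of a plan and the planner's value are
\begin{equation}
J(u)=\int_0^\infty e^{-rt}\Bigl[S(x_t)-\frac{\mathcal K_t}{a_0(x_t)}\Bigr]dt,\qquad V(x_0)=\sup_uJ(u).
\label{eq:problem}
\end{equation}
This is the problem in BW's Section~EC.4. As they do, we assume that firms can finance reorganization and that, absent transfers, an automated firm has nonnegative operating profit for every $x$ and $u$.

The \emph{direct path} from $x$ to a target $y$ uses every opportunity to move toward $y$ and stops on arrival. It approaches a target of $0$ or $1$ asymptotically. Inaction, recovery, and automation are the direct paths to $x$, $1$, and $0$. Their values are $N(x)=S(x)/r$, $H(x)$, and $A(x)$.

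\subsection{Transfers and equilibrium}

Under a balanced transfer with wedge $s$, each automated firm pays $xs$ and each augmenting firm receives $(1-x)s$. Demand and surplus are unaffected. We describe a transfer by the \emph{gap} $g=G_u+s$ that it leaves between the net flow profits of the two modes.

A \emph{schedule} is a continuous function $g:[0,1]\to\mathbb R$, carried out by the wedge $s=g(x)-G_u$. If $\theta=0$ or switching is costless, then $G_u=G(x)$, and schedules are just the continuous state-dependent wedges of BW. Otherwise the wedge also offsets the effect of current reorganization on profits.

Given a bounded gap path $g_t$, the value $D_t$ of being in mode $\HH$ rather than mode $\Atech$ is the bounded solution of
\begin{equation}
\dot D=R(D)-g_t,\qquad R(D)=rD+\rho[D-\FH]_+-\rho[-D-\FA]_+.
\label{eq:gap}
\end{equation}

\begin{definition}
A plan is an equilibrium if, at almost every date, $u_{\HH}=1$ when $D>\FH$, $u_{\HH}=0$ when $D<\FH$, $u_{\Atech}=1$ when $D<-\FA$, and $u_{\Atech}=0$ when $D>-\FA$.
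\end{definition}

Simultaneous switching in both directions can occur in equilibrium only if it is costless. The path of $x$ therefore determines equilibrium welfare, and uniqueness always refers to that path.

\section{Optimal reorganization}
\label{sec:planner}

\subsection{The general solution}

Reorganization is more costly to society when the multiplier is large. The appropriate comparison with a firm's switching cost is therefore marginal surplus divided by the multiplier:
\begin{equation}
\Psi\equiv a_0S'=G+\mu b\,\bigl[(1-\theta)W'+\theta d\ell w\bigr].
\label{eq:Psi}
\end{equation}
The equality follows from $S'=G+bM'$ and $a_0M'=\mu(1-\theta)W'+\mu\theta\kappa M$. It also underlies BW's formula for the wedge under resident ownership. Define
\[
Q_{\HH}=\frac{\Psi-r\FH}{a_0},\qquad Q_{\Atech}=\frac{\Psi+r\FA}{a_0},
\]
and set $\Delta(x,x)=0$ and
\begin{equation}
\Delta(x,y)=
\begin{dcases}
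\frac1r\int_x^y\Bigl(\frac{1-z}{1-x}\Bigr)^kQ_{\HH}(z)\,dz,&y>x,\\
-\frac1r\int_y^x\Bigl(\frac zx\Bigr)^kQ_{\Atech}(z)\,dz,&y<x.
\end{dcases}
\label{eq:Delta}
\end{equation}

\begin{proposition}[Optimal reorganization]
\label{prop:planner}
For every ownership share, wage curve, and pair of switching costs, the direct path from $x$ to $y$ has value $N(x)+\Delta(x,y)$, and
\[
V(x)=N(x)+\max_{y\in[0,1]}\Delta(x,y).
\]
\end{proposition}

We call any maximizer an \emph{optimal target}. No plan that waits, adjusts slowly, or changes direction improves on the direct path to it.

\subsection{Three regions at every ownership share}

\begin{proposition}[When three policies suffice]
\label{prop:regions}
\leavevmode
\begin{enumerate}
\item Under the baseline conditions, $\Psi$ is strictly increasing for every $\theta\in[0,1]$.
\item The formula $V=\max\{N,H,A\}$ holds for all $r,\rho,\FH,\FA$ if and only if $\Psi$ is nondecreasing.
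\item Let $\Psi$ be strictly increasing. There are $a,h\in[0,1]$ such that, on $[0,1)$, $H-N$ is negative below $h$ and positive above it, and, on $(0,1]$, $A-N$ is positive below $a$ and negative above it. If $a\leq h$, the planner automates below $a$, stands still on $(a,h)$, and recovers above $h$. If $h<a$, then $H-A$ strictly increases on $[h,a]$, and the planner automates below some $c\in[h,a]$ and recovers above it.
\end{enumerate}
\end{proposition}

BW's Proposition~EC.4 requires $Q_{\HH}$ and $Q_{\Atech}$ to be strictly increasing. Only their signs matter, and the multiplier does not affect those signs. The difference is substantive. Take $\theta=1$, a fixed wage with $w\ell=d=1$, $\mu=b_{\HH}=0.9$, $b_{\Atech}=0.1$, $\overline M=0.95$, and $r\FH=2$, with $\rho$ small enough to keep budgets positive. This economy is in the coordination case, with $a_0=0.91-0.72x$ and $\Psi=0.76/a_0-a_0$. Since $Q_{\HH}'(0)<0$, BW's hypothesis fails. Proposition~\ref{prop:regions} applies, and recovery is optimal from high shares because $\Psi(1)=3.81>r\FH$.

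Convexity of the wage bill, in contrast, cannot simply be dropped when $\theta<1$. In a fixed-wage economy in the coordination case, replace $w_0$ by $w_0+\varepsilon L+\varepsilon^3\sin(L/\varepsilon^2)$. For small $\varepsilon$ this curve is nondecreasing and preserves both $G'>0$ and the coordination case. But $\Psi'=\mu b(1-\theta)d^2\ell^2Lw''+O(1)$ takes negative values. For some frictions the planner then strictly prefers to stop partway.

\section{Policy implementation}
\label{sec:policy}

\subsection{Unique equilibrium}

For a schedule $g$, define
\begin{equation}
I_g(x,y)=
\begin{dcases}
\int_x^y(1-z)^k[g(z)-r\FH]\,dz,&y\geq x,\\
-\int_y^xz^k[g(z)+r\FA]\,dz,&y\leq x.
\end{dcases}
\label{eq:I}
\end{equation}
Up to a positive factor, this is a firm's gain from joining a collective move from $x$ to $y$. Call $x$ a \emph{floor} of $g$ if $I_g(x,y)<0$ for all $y<x$, and a \emph{ceiling} if $I_g(x,y)<0$ for all $y>x$. Zero is always a floor and one is always a ceiling.

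\begin{proposition}[Uniqueness test]
\label{prop:unique}
Under a schedule $g$, the direct path from $x_0$ to $y$ is the only equilibrium if and only if:
\begin{enumerate}
\item[(i)] $\min\{x_0,y\}$ is a floor;
\item[(ii)] $\max\{x_0,y\}$ is a ceiling;
\item[(iii)] $g>r\FH$ on $[x_0,y)$ when $y>x_0$, and $g<-r\FA$ on $(y,x_0]$ when $y<x_0$.
\end{enumerate}
\end{proposition}

The schedule need not be monotone. Condition (iii) shows why the Pigouvian wedge falls short. With outside owners it produces the gap $g=S'$. It therefore leaves another equilibrium whenever the planner rebuilds although $S'(x_0)\leq r\FH$. This includes every case in which recovery is optimal despite an initial fall in surplus.

\begin{proposition}[Unique implementation]
\label{prop:implement}
Fix any $x_0$ and an optimal target $y$. Let $\phi=\FH$ if $y>x_0$, and $\phi=-\FA$ otherwise. For every $\varepsilon>0$, the optimal direct path is the only equilibrium under the schedule
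\begin{equation}
g(x)=r\phi+\varepsilon(y-x).
\label{eq:schedule}
\end{equation}
If $\Psi$ is strictly increasing, a constant schedule achieves the same result and makes each firm's prescribed choice strictly optimal whatever aggregate path it expects.
\end{proposition}

The result holds for every ownership share and wage curve. By condition (iii), the wedge along a recovery is within $\varepsilon$ of the smallest one that any schedule with a unique recovery can use. Total payments, $x(1-x)|s|$, vanish as teams are restored.

\subsection{Viability}

Following BW, call a transfer \emph{viable} if automated firms have nonnegative operating profit after paying it. We require this whatever the current switching rates. An automated firm's net profit is $bM_u-W-xg$, so viability means
\begin{equation}
g\leq\bar g(x)\equiv\frac1x\Bigl[\Pi(x)-\frac{\mu\theta b(x)\rho\,[(1-x)\FH+x\FA]}{a_0(x)}\Bigr].
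\label{eq:cap}
\end{equation}
The bracket is continuously differentiable and nonnegative at zero. We define $\bar g(0)\in(-\infty,\infty]$ as the limit. The function $z^k\bar g(z)$ is integrable, so floors of $\bar g$ are well defined. With outside owners, $\bar g(x)=\Pi(x)/x$.

We also allow a much larger class of policies. A \emph{history-dependent rule} assigns a measurable gap path to each feasible share path starting at $x_0$. The gaps are uniformly bounded, and $g_t$ depends only on $t$ and the path up to $t$. Its dependence on that path is continuous in the uniform norm. The rule is viable if $g_t\leq\bar g(x_t)$ always.

\begin{proposition}[The limit of viable implementation]
\label{prop:viable}
For any $x_0,y\in[0,1]$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some viable schedule makes the direct path from $x_0$ to $y$ the only equilibrium.
\item[(b)] Some viable history-dependent rule does so.
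\item[(c)] $\min\{x_0,y\}$ is a floor of $\bar g$ and, if $y>x_0$, $\bar g>r\FH$ on $[x_0,y)$.
\end{enumerate}
\end{proposition}

With outside owners and $\Pi>0$, the floor condition is automatic. Recovery can then be implemented viably and uniquely if and only if $\Pi(x)>r\FH x$ on $[x_0,1)$. Industry profit must exceed the interest on the replacement cost of existing teams.

\begin{corollary}[No additional hypothesis]
\label{cor:BW}
Let $\theta=0$, and suppose, as BW do, that the Pigouvian wedge $bM'$ is viable at every share. For every wage curve and every $x_0$, the smallest optimal target satisfies condition (c). If the baseline conditions also hold and the economy is in the coordination case, a viable constant schedule makes the optimal choices strictly dominant.
\end{corollary}

Condition (c) can hold when BW's assumption fails, but it is not automatic. Take $\theta=0$, a fixed wage with $w\ell=d=\overline M=1$, and
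\begin{equation}
\mu=0.5,\qquad b_{\Atech}=0.1,\qquad b_{\HH}=0.9,\qquad r=\rho=1,\qquad\FA=0.
\label{eq:example}
\end{equation}
Then $G=-0.2+0.4x$ and $\Pi=S=0.1-0.15x+0.4x^2$. The Pigouvian wedge is not viable at any $x>1/2$. Yet $\bar g\geq0.25$ everywhere, so when $\FH=0.2$ the optimum can be implemented viably and uniquely from every share. When $\FH=0.5$, recovery is optimal above $23/32$, but $\bar g(1)=0.35<r\FH$. No viable rule then makes it the only equilibrium.

\subsection{Schedules fixed in advance}

Schedule~\eqref{eq:schedule} depends on the inherited share through the target. Suppose instead that one schedule must serve every inherited share. Its worst-case loss is
\[
\mathcal L(g)=\sup_{x_0\in[0,1]}\ \sup_{\text{equilibria }u\text{ from }x_0}\bigl[V(x_0)-J(u)\bigr].
\]
Equilibria always exist by Lemma~\ref{lem:direct}. We do not impose viability here, so the lower bound below applies to viable schedules as well.

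\begin{proposition}[The cost of a fixed schedule]
\label{prop:fixed}
Let $\Psi$ be strictly increasing, with $a$ and $h$ as in Proposition~\ref{prop:regions}.
\begin{enumerate}
\item If $h=0$, $a=1$, or $(a,h)=(0,1)$, one policy is optimal from every share, and a constant schedule has $\mathcal L(g)=0$.
\item If $0<h<a<1$, then
\begin{equation}
\inf_g\mathcal L(g)=\min_{p\in[h,a]}\bigl[V(p)-N(p)\bigr]>0.
\label{eq:minimax}
\end{equation}
\item In every other case, $\inf_g\mathcal L(g)=0$, but $\mathcal L(g)>0$ for every schedule.
\end{enumerate}
\end{proposition}

On $[h,a]$ the planner prefers either direction to standing still. A continuous schedule that pushes firms down at one end of this interval and up at the other must leave them at rest somewhere in between. A schedule that pushes the same way throughout sends them in the wrong direction at one end. Equation~\eqref{eq:minimax} says that the regulator can choose where to bear this loss but cannot reduce it further.

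With a fixed wage and outside owners, let $\Omega=2\kappa\mu d\ell w$ and $B=\Omega\rho/[r(r+2\rho)]$. In case~2, evaluating~\eqref{eq:Delta} gives BW's expressions $A-N=Bx(a-x)$ and $H-N=B(1-x)(x-h)$. Both are concave, so the minimum in~\eqref{eq:minimax} occurs at $h$, $a$, or $c=h/(1+h-a)$:
\[
\inf_g\mathcal L(g)=B(a-h)\min\Bigl\{h,\ 1-a,\ \frac{h(1-a)}{(1+h-a)^2}\Bigr\}.
\]
In economy~\eqref{eq:example} with $\FH=0.2$, we have $h=5/32$ and $a=9/32$. The loss is $23/4704$, about $4.9$ percent of the value of the automated allocation. A schedule chosen after observing $x_0$ loses nothing.

\section{Conclusion}

Resident ownership does not alter the form of the optimal transition, and a regulator need not coordinate expectations to bring that transition about. Two things constrain a balanced transfer. The industry must earn enough to keep automated firms viable, and the regulator must be able to condition on where the economy starts. Propositions~\ref{prop:viable} and~\ref{prop:fixed} measure these constraints exactly. They concern continuous policies that pay firms according to their current mode, and, as in BW, viability protects only automated firms. Discontinuous rules, one-time switching grants, and exit by augmenting firms lie outside these results.

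\clearpage

\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{EC.\arabic{section}}
\renewcommand{\theequation}{EC.\arabic{equation}}
\renewcommand{\thelemma}{EC.\arabic{lemma}}
\renewcommand{\theHsection}{\thesection}
\renewcommand{\theHequation}{\theequation}

\section*{E-Companion: Proofs}

\section{The planner's problem}

\begin{proof}[Proof of Proposition~\ref{prop:planner}]
Let $n_{\HH}=\rho(1-x)u_{\HH}$ and $n_{\Atech}=\rho xu_{\Atech}$ be the flows into each mode. Integrating the surplus term in~\eqref{eq:problem} by parts gives
\begin{equation}
J(u)=N(x_0)+\frac1r\int_0^\infty e^{-rt}\bigl[n_{\HH}Q_{\HH}(x_t)-n_{\Atech}Q_{\Atech}(x_t)\bigr]dt.
\label{eq:parts}
\end{equation}
Before arrival, $e^{-rt}=[(1-x_t)/(1-x_0)]^k$ on an upward direct path, and $e^{-rt}=(x_t/x_0)^k$ on a downward one. A change of variables gives the value $N+\Delta$.

Let $v(x)=\max_y\Delta(x,y)\geq0$. We have
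\begin{equation}
\partial_x\Delta=\frac{k\Delta}{1-x}-\frac{Q_{\HH}(x)}r\quad(x<y),\qquad
\partial_x\Delta=-\frac{k\Delta}x-\frac{Q_{\Atech}(x)}r\quad(x>y).
\label{eq:dDelta}
\end{equation}
Since $|\Delta(x,y)|$ is at most a constant times $|y-x|$, these derivatives are uniformly bounded. Hence $v$ is Lipschitz. Fix a plan and write $v_t=v(x_t)$. We claim that, almost everywhere,
\begin{equation}
\dot v_t-rv_t+\frac{n_{\HH}Q_{\HH}-n_{\Atech}Q_{\Atech}}r\leq0.
\label{eq:verify}
\end{equation}
Take $t>0$ at which $x_t$ and $v_t$ are differentiable and~\eqref{eq:motion} holds.

If $v_t=0$, then $\dot v_t=0$ because $v\geq0$. Small moves do not pay, so $Q_{\HH}(x_t)\leq0$ unless $x_t=1$, where $n_{\HH}=0$. Likewise $Q_{\Atech}(x_t)\geq0$ unless $x_t=0$, where $n_{\Atech}=0$. This gives~\eqref{eq:verify}.

If $v_t>0$, choose a maximizer $y\neq x_t$. The function $s\mapsto v_s-\Delta(x_s,y)$ is minimized at $s=t$, so $\dot v_t=\partial_x\Delta(x_t,y)\dot x_t$. By~\eqref{eq:dDelta}, the left side of~\eqref{eq:verify} equals
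\[
v_t\Bigl(\frac{k\dot x_t}{1-x_t}-r\Bigr)-n_{\Atech}\frac{\FH+\FA}{a_0}\quad\text{if }y>x_t,\qquad
v_t\Bigl(-\frac{k\dot x_t}{x_t}-r\Bigr)-n_{\HH}\frac{\FH+\FA}{a_0}\quad\text{if }y<x_t.
\]
Both are nonpositive because $-\rho x\leq\dot x\leq\rho(1-x)$.

Multiply~\eqref{eq:verify} by $e^{-rt}$ and integrate. With~\eqref{eq:parts}, this gives $J(u)\leq N(x_0)+v(x_0)$. The direct path to a maximizer attains the bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regions}]
For part 1, $G$ is strictly increasing in~\eqref{eq:Psi}. The factors $b$ and $(1-\theta)W'+\theta d\ell w$ are nonnegative and nondecreasing.

For part 2, suppose $\Psi$ is nondecreasing. On $(x,1)$, $\partial_y\Delta(x,y)$ has the sign of $\Psi(y)-r\FH$, which can change only from negative to positive. The maximum over $[x,1]$ is therefore attained at an endpoint. On $(0,x)$ the derivative has the sign of $\Psi(y)+r\FA$, with the same consequence. Thus
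\begin{equation}
\max_{y\geq x}\Delta(x,y)=[H(x)-N(x)]_+,\qquad\max_{y\leq x}\Delta(x,y)=[A(x)-N(x)]_+,
\label{eq:ends}
\end{equation}
and Proposition~\ref{prop:planner} gives the formula.

Conversely, suppose $\Psi(x_1)>\lambda>\Psi(x_2)$ for some $0<x_1<x_2<1$. If $\lambda\geq0$, fix $r$, set $r\FH=\lambda$, and take $\FA$ so large that $Q_{\Atech}>0$ everywhere. Since $Q_{\HH}(x_1)>0$, we have $V(x_1)>N(x_1)>A(x_1)$. The difference $\Delta(x_1,1)-\Delta(x_1,x_2)$ has the sign of $\int_{x_2}^1(1-z)^kQ_{\HH}(z)\,dz$. As $\rho\to0$, the normalized weight concentrates at $x_2$, where $Q_{\HH}<0$. For small $\rho$, therefore, $V(x_1)>H(x_1)$ as well. If $\lambda<0$, set $r\FA=-\lambda$, take $\FH$ large, and apply the same argument downward from $x_2$.

For part 3, there is $\xi\in[0,1]$ such that $Q_{\HH}$ is negative below $\xi$ and positive above it. The integral $\int_x^1(1-z)^kQ_{\HH}(z)\,dz$ strictly increases on $[0,\xi]$, is positive on $[\xi,1)$, and vanishes at one. It has the sign of $H-N$, which gives $h$. The argument for $a$ is the same. If $h<a$, then on $(h,a)$ equation~\eqref{eq:dDelta} gives
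\[
(H-A)'=\frac{k(H-N)}{1-x}+\frac{k(A-N)}x+\frac{\FH+\FA}{a_0}>0.
\]
The stated regions follow by comparing $N$, $H$, and $A$.
\end{proof}

\section{Unique equilibrium}

The equilibrium conditions are unchanged when $(x,D,g,\FH,\FA)$ is replaced by $(1-x,-D,-g,\FA,\FH)$ and the two controls are interchanged. We use this symmetry to prove statements for one direction only. Every tail of an equilibrium under a schedule is again an equilibrium.

\begin{lemma}[Comparison]
\label{lem:compare}
Equation~\eqref{eq:gap} has a unique bounded solution for every bounded measurable gap path. If $D$ and $\hat D$ solve it for gaps $g$ and $\hat g$, then for $t\leq T$,
\begin{equation}
\hat D_t-D_t=e^{-\int_t^T\lambda}(\hat D_T-D_T)+\int_t^Te^{-\int_t^s\lambda}(\hat g_s-g_s)\,ds,
\label{eq:compare}
\end{equation}
where $\lambda$ is measurable with values in $[r,r+\rho]$. For bounded solutions one may take $T=\infty$ and omit the first term.
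\end{lemma}

\begin{proof}
Let $\chi$ be the projection onto $[-\FA,\FH]$, so that $R(D)=(r+\rho)D-\rho\chi(D)$. Bounded solutions are the fixed points of
\[
D_t=\int_t^\infty e^{-(r+\rho)(s-t)}[g_s+\rho\chi(D_s)]\,ds,
\]
a contraction with modulus $\rho/(r+\rho)$. Difference quotients of $R$ lie in $[r,r+\rho]$. Subtracting the two equations and integrating gives~\eqref{eq:compare}.
\end{proof}

\begin{lemma}[Direct equilibria]
\label{lem:direct}
Fix a schedule $g$.
\begin{enumerate}
\item Let $y>x_0$. If $I_g(x,y)\geq0$ for all $x\in[x_0,y]$, and either $y=1$ or $g(y)=r\FH$, then the direct path to $y$ is an equilibrium.
\item If $x_0$ is not a ceiling, some $y>x_0$ satisfies these conditions.
\item If $x_0<1$ and $g(x_0)>r\FH$, the direct path to the first higher share at which $g=r\FH$, or to one if there is none, is an equilibrium.
\end{enumerate}
The symmetric statements hold for downward paths. If neither part~3 nor its downward version applies, the constant path is an equilibrium.
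\end{lemma}

We call the equilibrium given by part~3, its downward version, or the last sentence the \emph{myopic equilibrium}.

\begin{proof}
For part 1, set
\begin{equation}
D_t=\FH+\frac{I_g(x_t,y)}{\rho(1-x_t)^{k+1}}
\label{eq:directD}
\end{equation}
before arrival and $D_t=\FH$ afterward. This function is bounded and at least $\FH$, and differentiation shows that it solves~\eqref{eq:gap}. The prescribed choices are therefore optimal.

For part 2, $I_g(x_0,\cdot)$ attains its maximum over $[x_0,1]$ at some $y>x_0$. Then $I_g(x,y)=I_g(x_0,y)-I_g(x_0,x)\geq0$ on $[x_0,y]$. If $y<1$, the first-order condition gives $g(y)=r\FH$.

Part 3 is a case of part 1. In the remaining case, $D=R^{-1}(g(x_0))$ is at most $\FH$ if $x_0<1$ and at least $-\FA$ if $x_0>0$. No firm that is present then wishes to switch.
\end{proof}

\begin{lemma}[Floors and ceilings]
\label{lem:floor}
An equilibrium that starts at a floor never falls below it. An equilibrium that starts at a ceiling never rises above it.
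\end{lemma}

\begin{proof}
Let $x_0>0$ be a floor, so that $x_t>0$ at all dates. Define the bounded, Lipschitz, nonnegative function
\[
\Sigma_t=\rho(1-x_t)[D_t-\FH]_++\rho x_t[-D_t-\FA]_+.
\]
In equilibrium, $\Sigma=D\dot x-\mathcal K$ almost everywhere. We also have $\dot\Sigma=(rD-g)\dot x$ almost everywhere. Where $D>\FH$ or $D<-\FA$, this follows by differentiation from~\eqref{eq:motion} and~\eqref{eq:gap}. Where $-\FA<D<\FH$, both $\dot\Sigma$ and $\dot x$ vanish. Almost everywhere on the set where $D\in\{-\FA,\FH\}$, we have $\dot\Sigma=\dot D=0$ and hence $rD=g$.

Since $\mathcal K\geq-\FA\dot x$, it follows that
\[
\dot\Sigma=r\Sigma+r\mathcal K-g\dot x\geq r\Sigma-(g+r\FA)\dot x.
\]
Also $\frac d{dt}x_t^k\geq-rx_t^k$. Hence
\[
Z_t=x_t^k\Sigma_t+\int_{x_0}^{x_t}z^k[g(z)+r\FA]\,dz
\]
is nondecreasing, and $Z_t\geq Z_0\geq0$.

Suppose the path first reaches some $x'<x_0$ at date $t_1$. Then $D_{t_1}\leq\FH$, since otherwise the share would have been rising just before $t_1$. Let $t_2$ be the first date from $t_1$ onward at which $D\geq-\FA$. If $t_2$ is finite, then $\Sigma_{t_2}=0$ and $x_{t_2}\leq x'$, so $Z_{t_2}=I_g(x_0,x_{t_2})<0$. If it is infinite, then $x_t\to0$ and $Z_t\to I_g(x_0,0)<0$. Either case contradicts $Z\geq0$.
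\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
By symmetry, take $y\geq x_0$. Suppose (i)--(iii) hold. An equilibrium exists by Lemma~\ref{lem:direct}, and every equilibrium stays in $[x_0,y]$ by Lemma~\ref{lem:floor}. This settles $y=x_0$. If $y>x_0$, then $g\geq r\FH$ along the path, strictly while $x_t<y$. The constant gap $r\FH$ has solution $D\equiv\FH$, so Lemma~\ref{lem:compare} gives $D_t>\FH$ whenever $x_t<y$. The share thus rises at full speed until it reaches $y$. It then stays there, because (i) and (iii) make $y$ a floor.

Conversely, a unique equilibrium must be the myopic one, which gives (iii). If $x_0$ is not a floor, Lemma~\ref{lem:direct} supplies a downward equilibrium. If $y$ is not a ceiling, part~2 of that lemma supplies $y'>y$ such that the conditions of part~1 hold on $[y,y']$. By (iii) they extend to $[x_0,y']$, so the direct path to $y'$ is another equilibrium.
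\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:implement}]
Schedule~\eqref{eq:schedule} exceeds $r\phi\geq-r\FA$ below $y$ and is less than $r\phi\leq r\FH$ above $y$. Conditions (i)--(iii) follow.

If $\Psi$ is strictly increasing, then $y\in\{0,1,x_0\}$. A constant gap $g$ gives $D\equiv R^{-1}(g)$ along every aggregate path. Choose $g>r\FH$ if $y=1$, and $g<-r\FA$ if $y=0$. If $y=x_0$ is interior, optimality gives $-r\FA\leq\Psi(x_0)\leq r\FH$. Both inequalities are strict, since equality would make a further move profitable. Choose $g\in(-r\FA,r\FH)$. In each case the prescribed choices are strictly optimal.
\end{proof}

\section{Viability}

\begin{lemma}[Confinement]
\label{lem:confine}
Fix a viable history-dependent rule. Let $z\geq x_0$ satisfy $\bar g(z)\leq r\phi$, where $\phi\in\{\FH,-\FA\}$. There is an equilibrium with $x_t\leq z$ at all dates and $D_t\leq\phi$ whenever $x_t=z$.
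\end{lemma}

\begin{proof}
Modify the rule by setting $\tilde g_t=g_t$ if $x_t\leq z$, and $\tilde g_t=\min\{g_t,r\phi\}-(x_t-z)$ if $x_t\geq z$. Viability makes the two expressions agree at $x_t=z$, so the modified rule is continuous.

It has an equilibrium. Plans form a convex, compact, metrizable set in the weak topology of $L^2(e^{-t}dt)$. Paths are uniformly Lipschitz and~\eqref{eq:motion} is linear in $u$, so weak convergence of plans implies locally uniform convergence of paths. The gaps then converge boundedly and pointwise, and so does $D$, by Lemma~\ref{lem:compare}. With $D$ generated by the plan $u$, the functional
\[
\int_0^\infty e^{-t}\bigl[u'_{\HH}(D_t-\FH)-u'_{\Atech}(D_t+\FA)\bigr]dt
\]
is therefore jointly continuous in $(u,u')$ and linear in $u'$. Its maximizers define a correspondence with a closed graph and nonempty convex values. Such a correspondence from a compact convex subset of a locally convex Hausdorff space to itself has a fixed point \citep{glicksberg1952further}. A fixed point is an equilibrium.

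Suppose that in this equilibrium $x_t\geq z$ and $D_t>\phi$. As long as $D>\phi$, no firm automates, so $x\geq z$ and $\tilde g\leq r\phi=R(\phi)$. Then $\dot D\geq r(D-\phi)$, and $D$ is unbounded. This contradiction shows that $D\leq\phi$ whenever $x\geq z$.

On the set of dates with $x>z$ and $D=\FH$, we would have $\dot D=0$, and so $\tilde g=r\FH$, almost everywhere. But $\tilde g<r\FH$ there, so the set is null. Hence $\dot x\leq0$ almost everywhere on $\{x>z\}$, and the path never exceeds $z$. The modification is never used, so the plan is an equilibrium of the original rule.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:viable}]
Write $m=\min\{x_0,y\}$. Every schedule is a history-dependent rule, so (a) implies (b).

\emph{(c) implies (a).} With $\phi$ as in Proposition~\ref{prop:implement}, set
\[
g^\Lambda(x)=\min\{\bar g(x),\ r\phi+\Lambda(y-x)\},\qquad\Lambda>0.
\]
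This is a viable schedule satisfying (ii) and (iii) of Proposition~\ref{prop:unique}. It remains to show that $m$ is a floor for large $\Lambda$, and we may assume $m>0$. Since $m$ is a floor of $\bar g$, we have $\bar g(m)\geq-r\FA$. If the inequality is strict, then $g^\Lambda>-r\FA$ on some interval $[m-\delta,m)$, for all $\Lambda$. If it is an equality, (c) forces $m=y$ and $\phi=-\FA$. As $\bar g$ is Lipschitz near $m$, we then have $g^\Lambda=\bar g$ on some $[m-\delta,m]$ for all large $\Lambda$. In both cases $I_{g^\Lambda}(m,\cdot)<0$ on $[m-\delta,m)$.

On $[0,m-\delta]$, the continuous function $I_{\bar g}(m,\cdot)$ is bounded above by a negative number. Dominated convergence gives $\int_0^mz^k(\bar g-g^\Lambda)\,dz\to0$. So $I_{g^\Lambda}(m,\cdot)$ is negative there too when $\Lambda$ is large.

\emph{(b) implies (c).} Fix a viable rule whose only equilibrium is the direct path to $y$. If $y>x_0$ and $\bar g(z)\leq r\FH$ for some $z\in[x_0,y)$, Lemma~\ref{lem:confine} gives an equilibrium that never exceeds $z$, a contradiction.

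Suppose next that $m$ is not a floor of $\bar g$. Then $I_{\bar g}(m,\cdot)$ attains its maximum over $[0,m]$ at some $z<m$. It follows that $I_{\bar g}(x,z)\geq0$ on $[z,m]$. Moreover $\bar g(z)=-r\FA$ if $z>0$, and $\bar g(0)\leq-r\FA$ if $z=0$. In particular, $\bar g$ is bounded on $[z,m]$.

Follow the direct path from $x_0$ to $z$. It passes $m$ at a date $t_m$ and arrives at a date $T\leq\infty$. If $T<\infty$, apply Lemma~\ref{lem:confine}, with $\phi=-\FA$, to the continuation of the rule after this history. Append the resulting equilibrium, for which $D_T\leq-\FA$. On $[t_m,T)$, the downward version of~\eqref{eq:directD},
\[
\hat D_t=-\FA-\frac{I_{\bar g}(x_t,z)}{\rho x_t^{k+1}}\leq-\FA,
\]
is a bounded solution of~\eqref{eq:gap} with gap $\bar g(x_t)$. It ends at $-\FA$ if $T$ is finite. Viability and Lemma~\ref{lem:compare} give $D_t\leq\hat D_t\leq-\FA$ on $[t_m,T)$.

If $m=x_0$, we have constructed a second equilibrium. Otherwise $m=y<x_0$. Let $D^*$ be the solution of~\eqref{eq:gap} along the original equilibrium. It satisfies $D^*\leq-\FA$ up to $t_m$, and $D^*_{t_m}=-\FA$ because automation stops at that date. The two paths, and hence their gaps, agree up to $t_m$. Since $D_{t_m}\leq D^*_{t_m}$, Lemma~\ref{lem:compare} gives $D\leq D^*\leq-\FA$ on $[0,t_m]$. The constructed path is again a second equilibrium.
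\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BW}]
With $\theta=0$, we have $\Psi=S'$ and $\bar g=\Pi/x$. Viability of the Pigouvian wedge says that $S'\leq\bar g$. Since $\Pi'=S'-d\ell Lw'\leq S'$,
\[
\bar g'=\frac{\Pi'-\bar g}x\leq0\quad\text{on }(0,1].
\]
Let $y$ be the smallest optimal target.

Suppose $y>x_0$ and $\bar g(z)\leq r\FH$ for some $z\in[x_0,y)$. Then $S'\leq\bar g\leq r\FH$ on $[z,y]$, so $\Delta(x_0,z)\geq\Delta(x_0,y)$, contradicting minimality. Thus $\bar g>r\FH$ on $[x_0,y)$, and by monotonicity on $[0,y)$. This gives (c).

Suppose $y\leq x_0$. If $\bar g(z)\leq-r\FA$ for some $z<y$, then $S'\leq-r\FA$ on $[z,y]$, which again contradicts minimality. Thus $\bar g>-r\FA$ below $y$, and $y$ is a floor.

Under the additional hypotheses, $S'$ is strictly increasing and $\bar g\geq\bar g(1)\geq S'(1)\geq G(1)>0$. Every constant schedule not exceeding $S'(1)$ is viable. If $y=1$, take $g=S'(1)$. This exceeds $r\FH$ when $x_0<1$, because $\Delta(x_0,1)\geq0$. When $x_0=1$, it exceeds $-r\FA$, which makes retaining a team strictly optimal. If $y=0$, take $g<-r\FA$. If $y=x_0$ is interior, take $g$ strictly between $-r\FA$ and $\min\{r\FH,S'(1)\}$.
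\end{proof}

\section{Schedules fixed in advance}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
If $a<h$, inaction is optimal on $(a,h)$, so $-r\FA\leq\Psi\leq r\FH$ there. Strict monotonicity then implies $\FH+\FA>0$.

\emph{Step 1: a single policy.} If $h=0$, then $H\geq N$ everywhere and $H(0)\geq A(0)$. By Proposition~\ref{prop:regions}, recovery is optimal everywhere, and any constant $g>r\FH$ has zero loss. The case $a=1$ is symmetric. If $(a,h)=(0,1)$, any constant $g\in(-r\FA,r\FH)$ has zero loss. From now on we exclude these cases, so that $h>0$ and $a<1$.

\emph{Step 2: the lower bound in part 2.} Let $h<a$ and write $\mathcal L^*=\min_{[h,a]}(V-N)$. This is positive because $A(h)>N(h)$ and $H>N$ on $(h,a]$.

If $g(p)\in[-r\FA,r\FH]$ for some $p\in[h,a]$, the constant path at $p$ is an equilibrium, and $\mathcal L(g)\geq\mathcal L^*$. Otherwise, by continuity, either $g>r\FH$ throughout $[h,a]$ or $g<-r\FA$ throughout. In the first case the myopic equilibrium from $h$ is an upward direct path. By~\eqref{eq:ends} and $H(h)=N(h)$, its value is at most $N(h)$. Its loss is therefore at least $V(h)-N(h)\geq\mathcal L^*$. In the second case, argue in the same way from $a$.

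\emph{Step 3: zero loss is not attained in part 3.} Here $a\leq h$, and at least one threshold is interior. Suppose $0<h<1$; the other case is symmetric. For $x\in(h,1)$, equation~\eqref{eq:ends} shows that constant and downward direct paths are worth at most $N(x)<H(x)$. If $\mathcal L(g)=0$, the myopic equilibrium from $x$ must go up, so $g>r\FH$ on $(h,1)$. Then $I_g(\cdot,1)$ is positive on $[h,1)$ and, by continuity, slightly below $h$. By Lemma~\ref{lem:direct}, recovery is an equilibrium from shares below $h$. There $H<N$, a contradiction.

\emph{Step 4: approximating schedules.} Fix a small $\delta>0$.

If $h\leq a$, let $p$ minimize $V-N$ on $[h,a]$ and put $\mathcal P=\{p\}$. Let $\sigma$ equal $-r\FA$ below $p-\delta$, equal $r\FH$ above $p+\delta$, and be affine in between. Let $\beta(x)=\sin(\pi(x-p)/\delta)$ for $|x-p|\leq\delta$, and $\beta=0$ elsewhere. Because $\beta$ is odd about $p$ and positive just to its right,
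\[
\int_0^1z^k\beta(z)\,dz>0>\int_0^1(1-z)^k\beta(z)\,dz.
\]
Choose $\eta\in(0,1)$ smaller than the absolute value of both integrals, and set
\[
g(x)=\sigma(x)+\beta(x)+\eta(x-p).
\]
We have $g(z)+r\FA\geq\beta(z)+\eta(z-p)$, and the right side has the sign of $z-p$. For $x\geq p+\delta$ and $y<x$, the integral $-I_g(x,y)$ is thus positive if $y\geq p$. If $y<p$, it is at least $\int_0^1z^k\beta\,dz-\eta>0$. Every $x\geq p+\delta$ is therefore a floor, and $g>r\FH$ there. By Proposition~\ref{prop:unique}, recovery is the only equilibrium from these shares. Symmetrically, automation is the only equilibrium from $x\leq p-\delta$.

Recovery is optimal above $a$. On $[p,a]$, monotonicity of $H-A$ and $H(p)\geq N(p)$ bound its loss by $[A(p)-H(p)]_+\leq V(p)-N(p)$. The same bound holds for automation below $p$.

If $a<h$, put $\mathcal P=\{a,h\}$. Let $\sigma$ equal $-r\FA$ on $[0,a]$, equal $r\FH$ on $[h,1]$, and be affine in between. Set
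\[
g(x)=\sigma(x)+\eta\bigl([x-h]_+-[a-x]_+\bigr).
\]
Then $g+r\FA$ is positive above $a$ and at least $-\eta$ below it. For small $\eta\in(0,1)$, every $x\geq a+\delta$ is therefore a floor. Symmetrically, every $x\leq h-\delta$ is a ceiling. By Proposition~\ref{prop:unique}, the only equilibrium from any share at distance at least $\delta$ from $\mathcal P$ is the optimal direct path.

\emph{Step 5: shares near $\mathcal P$.} Let $|x_0-p|<\delta$ with $p\in\mathcal P$, and take any equilibrium. Let $T\leq\infty$ be the first date at which $|x_t-p|=\delta$. From $T$ onward the path is the unique equilibrium found in Step~4. It can be recovery only if $H(p)\geq N(p)$, and automation only if $A(p)\geq N(p)$. Otherwise it is inaction. Its value at $T$ is thus at least $N(p)-o(1)$ as $\delta\to0$. Before $T$, gross flow surplus is $S(p)+o(1)$.

It remains to bound expenditure before $T$. There is none if $\FH+\FA=0$. Otherwise, the schedules are bounded uniformly in $\delta$, so Lemma~\ref{lem:compare} and~\eqref{eq:gap} give $D$ a Lipschitz constant independent of $\delta$ and of the equilibrium. Between a date at which firms rebuild and a date at which they automate, $D$ must change by at least $\FH+\FA$. There is therefore a $\tau>0$, independent of $\delta$, such that switching goes in one direction only on each time interval of length $\tau$. Before $T$, a mass of at most $2\delta$ switches in each such interval. Discounted expenditure is $O(\delta)$.

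Hence $J(u)\geq N(p)-o(1)$, uniformly over these equilibria, while $V(x_0)\leq V(p)+o(1)$. Together with Step~4, this gives
\[
\inf_g\mathcal L(g)\leq\max_{p\in\mathcal P}[V(p)-N(p)].
\]
The right side is $\mathcal L^*$ if $h<a$ and zero if $a\leq h$. With Steps~2 and~3, this proves parts 2 and 3.
\end{proof}

\end{document}
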